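# Long-wave KdV Hierarchy Approximation of the NLS Hierarchy with an Error Linear in Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the KdV hierarchy approximates long-wave solutions of the renormalized NLS hierarchy with an error of at most $C\varepsilon^2T$ at rescaled time $T$. This bound is optimal, and it replaces one that is exponential in $T$. We also justify the next-to-leading order approximation conjectured by Wegner. For the Gross–Pitaevskii equation this extends the KdV approximation from times $o(\varepsilon^{-3}|\log\varepsilon|)$ to times $o(\varepsilon^{-5})$. The main tool is a linear growth bound for the linearized KdV hierarchy, uniform on Sobolev balls.

## 1 Introduction

Let $N\ge2$. We consider the flows $i\partial_{t_n}q=\delta\mathcal H_n^{\mathsf{NLS}}/\delta\bar q$, $0\le n\le N$, of the defocusing NLS hierarchy, normalized as in R. Wegner's paper [17]. The right-hand side has linear part $(i\partial_x)^nq$, and $n=2$ gives $iq_t+q_{xx}=2|q|^2q$. We ask for how long slowly varying solutions with $|q|\approx1$ follow the KdV hierarchy. The answer is Theorem 1.4, which is illustrated in Examples 1.5 and 1.6.

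### 1.1 From NLS to the long-wave rescaling $\varepsilon\widetilde{\mathsf{GP}}$

Let $\mathcal X_n$ be the vector field of the $n$-th flow. The renormalized vector fields $\widetilde{\mathcal X}_n$ of [17] are determined by
$$\mathcal X_n=\sum_{0\le j\le n/2}\binom{\lceil n/2\rceil-\frac12}{j}4^j\,\widetilde{\mathcal X}_{n-2j}.\tag{1.1}$$
In particular $\widetilde{\mathcal X}_2$ generates the Gross–Pitaevskii equation (GP). For a nonvanishing joint solution $q$ of the renormalized flows, set
$$X=\sqrt2\varepsilon x,\qquad T_{2m+1}=(\sqrt2\varepsilon)^{2m+1}t_{2m+1},\qquad T_{2m+2}=2(\sqrt2\varepsilon)^{2m+1}t_{2m+2},$$
$$W_\pm(\mathbf T,X)=\varepsilon^{-2}\Big(\tfrac12\operatorname{Im}\frac{q_x}q\pm(|q|-1)\Big).$$
The equations for $W=(W_+,W_-)$ form the $\varepsilon\widetilde{\mathsf{GP}}$ hierarchy. Our $W(\mathbf T)$ is written $W(\mathbf c^{\mathsf{NLS}\mapsto\varepsilon\widetilde{\mathsf{GP}}}\mathbf T)$ in [17].

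### 1.2 Formal approximation of hierarchies

The KdV vector fields $K_m(u)=\partial g_m(u)$ are given by the Lenard recursion
$$g_{-1}=\tfrac12,\qquad \partial g_{m+1}=2\mathcal D_ug_m,\qquad \mathcal D_V=-\tfrac12\partial^3+2V\partial+V',\tag{1.2}$$
with $g_m(0)=0$ for $m\ge0$. Thus $K_0=u'$ and $K_1=-u'''+6uu'$. We write $\Phi_{\mathbf S}$ for the time-one map of $\sum_mS_mK_m$.

A *local expression* is a polynomial in $\varepsilon$, in $W_\pm$ and their derivatives, and in $(1+\frac{\varepsilon^2}2(W_+-W_-))^{-1}$. The $T_0$-flow is trivial and the $T_1$-flow is translation. By [17, Theorem 1.8], $u=\pm W_\pm$ satisfies
$$\partial_{T_{2m+1}}u=K_m(u)+\varepsilon^2R_{2m+1},\qquad\partial_{T_{2m+2}}u=\mp K_m(u)+\varepsilon^2R_{2m+2},\tag{1.3}$$
with local expressions $R_n$. The Hamiltonian form of the equations [17, §1.2] gives two further facts. Each monomial of $R_n$ contains a derivative, and $\partial_{T_n}(W_++W_-)$ is the $X$-derivative of a local expression that vanishes at $W=0$.

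Put $M=\lfloor N/2\rfloor$ and $T_n=0$ for $n>N$. For $0\le m\le M$ define the leading order and corrected KdV times
$$(\mathbf b^\pm\mathbf T)_m=T_{2m+1}\mp T_{2m+2},\qquad S^\pm_m=(\mathbf b^\pm\mathbf T)_m\mp\tfrac{\varepsilon^2}4T_{2m}\mathbf 1_{\{m\ge1\}}.$$
We measure times by $[\mathbf T]=\sum_{n\ge2}|T_n|$ and $\langle\mathbf S\rangle=1+\sum_{m\ge1}|S_m|$.

### 1.3 Review of well-posedness and approximation results

We use the following known results.

**Proposition 1.1** ([9, 10, 11]; see [17, Proposition 1.10]). *For large $s$, the maps $\Phi_{\mathbf S}$, $\mathbf S\in\mathbb R^{M+1}$, form a continuous commutative group on $H^s$, and $\sup_{\mathbf S}\|\Phi_{\mathbf S}u\|_{H^s}\le C(\|u\|_{H^s})$. They preserve the Schwartz class, on which they are locally Lipschitz in weighted Sobolev norms.*

**Proposition 1.2** ([17, Proposition 1.11, Theorem 1.12]). *Let $W$ be one of the global solutions of the $\varepsilon\widetilde{\mathsf{GP}}$ hierarchy constructed there, with $\|W(\mathbf 0)\|_{H^{s+1}}\le R_0$. If $\varepsilon<\varepsilon_0(s,R_0)$, then $\sup_{\mathbf T}\|W(\mathbf T)\|_{H^s}\le C(s,R_0)$.*

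For GP, F. Béthuel, R. Danchin and D. Smets [1] justified the transport approximation with an error linear in time. The KdV approximation is due to F. Béthuel, P. Gravejat, J.-C. Saut and D. Smets [2]; see also [4]. Their error at KdV time $\tau$ is $C\varepsilon^2e^{C|\tau|}$, and for two counter-propagating waves they assume bounded primitives. G. Schneider and N. Thorin [15] recently treated several long-wave limits of GP, each on its natural time scale.

For the whole hierarchy, [17, Theorem 1.12] bounds the leading order error by $C\varepsilon^2[\mathbf T]^{1/2}e^{C[\mathbf T]}$. This is useful up to $[\mathbf T]\sim|\log\varepsilon|$. The next order is conjectured in [17, Remark 1.9].

### 1.4 Quantitative approximation of hierarchies

The exponentials above come from Grönwall's lemma. We replace it by the following estimate.

**Theorem 1.3** (Linear growth for the KdV hierarchy). *For $M,h\in\mathbb N$ there exists $s$ with the following property. Let $u$ be a real Schwartz solution of $u_t=\sum_{m\le M}c_mK_m(u)$ with $|\mathbf c|\le1$ and $\|u(0)\|_{H^s}\le R$. Let $v$ be a Schwartz solution of the linearized equation, and set $F=\int_{-\infty}^xv$. Then*
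$$\|v(t)\|_{H^h}+\|F(t)-F(0)\|_{H^h}\le C(M,h,R)\,(1+|t|)\,\|v(0)\|_{H^s}.$$

Our main result is the following.

**Theorem 1.4** (Approximation with an error linear in time). *Let $N\ge2$ and $h\in\mathbb N$. There exists $s=s(N,h)$, and for every $R>0$ there exist $\varepsilon_0,C>0$, such that the following holds. Let $\varepsilon<\varepsilon_0$, and let $W\in C(\mathbb R^{N+1};H^s)$ solve the $\varepsilon\widetilde{\mathsf{GP}}$ hierarchy with $\sup_{\mathbf T}\|W(\mathbf T)\|_{H^s}\le R$. Set $U_\pm(\mathbf S)=\pm\Phi_{\mathbf S}(\pm W_\pm(\mathbf 0))$. Then for all $\mathbf T\in\mathbb R^{N+1}$*
$$\|W_\pm(\mathbf T)-U_\pm(\mathbf b^\pm\mathbf T)\|_{H^h}\le C\varepsilon^2[\mathbf T],\tag{1.4}$$
$$\|W_\pm(\mathbf T)-U_\pm(\mathbf S^\pm)\|_{H^h}\le C\varepsilon^2\big(\langle\mathbf S^\pm\rangle+[\mathbf T]^{1/2}\big).\tag{1.5}$$
*If in addition $\|(1+|X|)W(\mathbf 0)\|_{L^1}\le R$, then*
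$$\|W_\pm(\mathbf T)-U_\pm(\mathbf S^\pm)\|_{H^h}\le C\varepsilon^2\big(\langle\mathbf S^\pm\rangle+\varepsilon^2[\mathbf T]\big).\tag{1.6}$$

By Proposition 1.2 the theorem applies to the sufficiently regular solutions in [17], and the constants in (1.4) and (1.5) depend only on an unweighted norm of the data. The range of validity grows from $|\log\varepsilon|$ to $[\mathbf T]=o(\varepsilon^{-2})$. The price is regularity: we use more derivatives than [17], and we do not track their number.

The proof of Theorem 1.3 starts from a variant of the squared eigenfunction expansion, applied to linearized KdV by R. L. Sachs [14]. Lemma 2.4 is a localized trace formula in the spirit of [3, 5]. The normal form in Section 3.2 is a version of Y. Kodama's transformation [8], which we read off from the Lax pair. Exponential growth is ruled out by Lemma 2.3, where the Lax pair is integrated along suitable curves in space-time.

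### 1.5 Examples

**Example 1.5** (Next-to-leading order). Let $1\le m\le M$. Take $T_{2m-1}=-4\tau/\varepsilon^2$, $T_{2m}=\mp4\tau/\varepsilon^2$, and all other times zero. Then $S^\pm_m=\tau$ and the other entries of $\mathbf S^\pm$ vanish. Hence $\pm W_\pm$ follows the $m$-th KdV flow with error at most
$$C\big(\varepsilon|\tau|^{1/2}+\varepsilon^2(1+|\tau|)\big)\ \text{ in general},\qquad C\varepsilon^2(1+|\tau|)\ \text{ for localized data}.$$
This is the approximation conjectured in [17, Remark 1.9]. For $m=1$ it is the KdV approximation of GP, now valid for $t=o(\varepsilon^{-5})$.

**Example 1.6** (Optimality). Let $\zeta_0=\sqrt{1-2\varepsilon^2}$. The dark soliton
$$q=\sqrt2\varepsilon\tanh(X+T_1-\zeta_0T_2-4T_3)+i\zeta_0$$
solves the flows $n=1,2,3$. With $Q_\kappa=-2\kappa^2\operatorname{sech}^2(\kappa X)$, we have
$$W_+(\mathbf 0)=Q_1+\varepsilon^2\dot u+O(\varepsilon^4),\qquad\dot u=\operatorname{sech}^2X-\tfrac52\operatorname{sech}^4X.$$
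Along the $T_2$-axis $U_+$ moves with speed $1$, so the error in (1.4) is at least $c\min\{1,\varepsilon^2|T_2|\}$. Thus neither (1.4) nor its time scale can be improved.

Linear growth also occurs when the limiting flow is KdV. Let $v$ solve KdV linearized at $Q_1(X-4\tau)$, with $v(0)=\dot u$. One computes $\int Q_1\dot u=\frac13\int Q_1\partial_\kappa Q_\kappa|_{\kappa=1}$. By [13], the part of $v$ outside the generalized kernel decays in an exponentially weighted norm. Hence, near the soliton, $v=-\frac83\tau Q_1'+O(1)$ as $\tau\to\infty$. There the limit of $\varepsilon^{-2}(W_+-U_+)$ as $\varepsilon\to0$ is therefore $\frac83\tau Q_1'+O(1)$ along $T_3=\tau$, and $\frac23\tau Q_1'+O(1)$ along the ray of Example 1.5 with $m=1$. So the term $\langle\mathbf S^\pm\rangle$ in (1.5) and (1.6) is needed, and the localized bound for GP is attained.

### 1.6 Notations and definitions

Spectral parameters are written $z=\lambda+ir$ and $z'=\lambda'+ir'$. We set
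$$B(z)=\{z':|\lambda'-\lambda|\le4r,\ 0<r'\le4r\},\qquad[\xi,\eta]=\xi_1\eta_2-\xi_2\eta_1.$$
Let $f$ be holomorphic for $r>0$ with at most polynomial growth in $1/r$. For real $\chi\in C_c^\infty$ put
$$\langle f,\chi\rangle=\lim_{r\downarrow0}\int\chi(\lambda)\operatorname{Im}f(\lambda+ir)\,d\lambda.$$
Suppose $\chi$ is supported in $[\lambda-r,\lambda+r]$ and $|\chi^{(l)}|\lesssim_lr^{-l}$. Stokes' theorem, applied to an almost analytic extension of $\chi$, gives for every $l$
$$|\langle f,\chi\rangle|\lesssim_lr^{-1}\iint_{B(z)}(r'/r)^l|f(z')|\,d\lambda'dr'.\tag{1.7}$$

## 2 Linear growth for the linearized KdV hierarchy

Let $u,v$ be as in Theorem 1.3, with $v$ real. For $\omega\le1$, the function $\omega^2u(\omega^{2M+1}t,\omega x)$ solves an equation of the same type. We may therefore assume that $\sup_t\|u\|_{H^s}$ is small. Multiplying $\mathbf c$ by a number in $[-1,1]$, we may also assume that the final time satisfies $t\ge2^{10}$.

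### 2.1 Lax pairs and a representation formula

Put $b_m=2\sum_{j=-1}^{m-1}(4z)^{m-1-j}g_j$ and $b=\sum c_mb_m$. By (1.2), $K_m=\mathcal D_{u-z}b_m$. Hence the flow is the compatibility condition of
$$\psi_{xx}=(u-z)\psi,\qquad\psi_t=b\psi_x-\tfrac12b_x\psi.\tag{2.1}$$
For $r>0$ let $\psi_\pm$ be solutions of (2.1) that decay at $\pm\infty$, normalized by $\psi_+\psi_-'-\psi_+'\psi_-=1$. They are multiples of the Jost solutions.

Given a cutoff $\chi$, a *form* is a symmetric bilinear form $Z(x;z)$ on $\mathbb C^2$ that is holomorphic in $z$ within distance $\frac1{32}$ of $\operatorname{supp}\chi$ and real for real $z$. We evaluate forms on the vectors $(\psi,\psi_x)$, and we set $Z_0(\psi,\tilde\psi)=\psi\tilde\psi$. For $p=(x,t)$ and $p'=(y,0)$ define
$$\Gamma_\pm=Z(\psi_\pm,\psi_\pm)(p)\,Z'(\psi_\mp,\psi_\mp)(p'),\qquad\Gamma_0=Z(\psi_+,\psi_-)(p)\,Z'(\psi_+,\psi_-)(p').$$
The combination $\Gamma_++\Gamma_--2\Gamma_0$ is quadratic in $\psi_+(p)\psi_-(p')-\psi_-(p)\psi_+(p')$ and its derivatives. These are entries of the transfer matrix of (2.1), which is entire and real on $\mathbb R$. Therefore
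$$\langle\Gamma_++\Gamma_--2\Gamma_0,\chi\rangle=0.\tag{2.2}$$
With $\sigma=\operatorname{sign}(x-y)$, let $\mathcal K_\chi[Z,Z']$ be the operator with kernel $\sigma\langle\Gamma_\sigma,\chi\rangle$. For fixed $t$ the resolvent bound gives $\Gamma_\sigma,\Gamma_0=O(r^{-2})$ uniformly in $x,y$. Thus $\langle\cdot,\chi\rangle$ commutes with the integrations below.

**Lemma 2.1.** *Let $\chi_0\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$. Then, pointwise in $x$,*
$$F(t)-F(0)=-\frac2\pi\lim_{\Lambda\to\infty}\mathcal K_{\chi_0(\cdot/\Lambda)}[Z_0,Z_0]\,v(0).$$

*Proof.* Linearizing the zero curvature form of (2.1) gives $\partial_t(v\psi\tilde\psi)=\partial_xJ(\psi,\tilde\psi)$ for solutions $\psi,\tilde\psi$. Here $J$ is a form that is polynomial in $z$ and Schwartz in $x$. Take $Z=Z'=Z_0$, let $p'=(y,t')$, and set
$$f(t')=\int\sigma\,(\Gamma_\sigma-\Gamma_0)\,v(y,t')\,dy.$$
Then $\partial_{t'}f=\Gamma_++\Gamma_--2\Gamma_0$, evaluated at $y=x$ with $Z'=J$. By (2.2), $\langle f(t)-f(0),\chi\rangle=0$. Hence $\mathcal K_\chi v(0)=\langle f_*,\chi\rangle$, where $g=\psi_+\psi_-$ and
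$$f_*=\int\sigma\,\Gamma_\sigma|_{t'=t}\,v(y,t)\,dy-g(p)\int\sigma\big((gv)(y,t)-(gv)(y,0)\big)\,dy.$$
As $|z|\to\infty$ with $r\ge0$, the Jost asymptotics give
$$g=\frac i{2\sqrt z}+O(|z|^{-1}),\qquad\Gamma_\sigma|_{t'=t}=-\frac{e^{2i\sqrt z|x-y|}}{4z}+O(|z|^{-3/2}).$$
Since $\int v$ is conserved, $f_*=\frac1{2z}(F(x,t)-F(x,0))+O(|z|^{-3/2})$. Cauchy's theorem on large half-discs finishes the proof. ∎

### 2.2 Weyl solutions and their level curves

We work in the half-disc $\mathbb D=\{|z|<100,\ r>0\}$. With $c=10^{-4}$ put $\Psi=(e^{cz}\psi,e^{-cz}\psi_x)$. Then (2.1) reads $d\Psi=\mathcal A(z)\Psi$, where $\mathcal A$ is a bounded, traceless matrix of one-forms in $(x,t)$, real for real $z$. Define the symmetric bilinear expression
$$\omega_{z,z'}(\xi,\eta)=\frac{[\xi,(\mathcal A(z')-\mathcal A(z))\eta]}{z-z'}.$$
Its $dx$-component is diagonal, and its entries are the divided differences of $(z-u)e^{-2cz}$ and $e^{2cz}$. Hence $\omega_{z,\bar z}$ is real and its $dx$-component is uniformly positive definite.

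The functions $N_\pm=\mp[\Psi_\pm,\overline{\Psi_\pm}]/(2ir)$ vanish at $\pm\infty$ and satisfy $dN_\pm=\mp\omega_{z,\bar z}(\Psi_\pm,\overline{\Psi_\pm})$. Using the ODE on unit intervals, we get
$$|\Psi_\pm|^2\lesssim N_\pm\approx\Big|\int_x^{\pm\infty}|\psi_\pm|^2\Big|.$$
For $\Xi\in SL_2(\mathbb R)$ and $\eta=\Xi^{-1}\Psi_\pm$, the point $\pm\eta_2/\eta_1$ lies in the upper half-plane. With the hyperbolic distance, we have
$$2rN_\pm=|\eta|^2/\cosh\operatorname{dist}(\pm\eta_2/\eta_1,i).\tag{2.3}$$
Now define
$$\Theta=\log\frac{N_-}{N_+},\qquad e_\pm=e^{\pm\Theta/4}\Psi_\pm,\qquad\mathsf E=(e_+|e_-),\qquad a=|e_+|^2+|e_-|^2,$$
$$m_\pm=\frac{\psi_\pm'}{\psi_\pm},\qquad\mathfrak m=i+\psi_+\psi_-+\psi_+'\psi_-'=\frac{(m_++i)(m_--i)}{m_--m_+},\qquad\mu=\operatorname{Im}\mathfrak m-1.$$

**Lemma 2.2.** *The matrix $\Xi=(\mathsf E\mathsf E^*)^{1/2}$ lies in $SL_2(\mathbb R)$, and $\Xi^{-1}\mathsf E$ is unitary. Moreover*
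$$|\Theta_t|\lesssim\Theta_x\approx\sum_\pm\frac{|\Psi_\pm|^2}{N_\pm}\lesssim1,\qquad|\mathfrak m|\approx|\Psi_+||\Psi_-|\le a\lesssim\frac{\Theta_x}r,\qquad a^2\approx\frac{\mu\Theta_x}r.\tag{2.4}$$
*If $|z|\le4$, each of $\Theta_x,\mu,|\mathfrak m|,a$ changes by a factor of at most $C(r/r')^C$ between $z$ and $z'\in B(z)$.*

*Proof.* We have $\det\mathsf E=1$ and $[e_\pm,\bar e_\pm]=\mp2ir\sqrt{N_+N_-}$. Thus $\mathsf E\mathsf E^*$ is real, which proves the first claim. Since $\Xi^{-1}e_+$ is a unit vector, also $2r\sqrt{N_+N_-}\le1$. Now (2.4) follows from
$$d\Theta=\sum_\pm\frac{\omega_{z,\bar z}(\Psi_\pm,\overline{\Psi_\pm})}{N_\pm},\qquad a=\sqrt{N_+N_-}\sum_\pm\frac{|\Psi_\pm|^2}{N_\pm},\qquad\mu=r\sum_\pm(|\psi_\pm|^2+|\psi'_\pm|^2)\Big|\int_x^{\mp\infty}|\psi_\mp|^2\Big|.$$
The last claim follows from (2.3), the Schwarz–Pick lemma and Harnack's inequality. ∎

In particular $\Theta$ is an increasing bijection of $\mathbb R$ at each time, and its level curves move with bounded speed. Set $P(z)=\Theta(p;z)-\Theta(p';z)$.

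**Lemma 2.3.** *For $|z|\le4$ and $z'\in B(z)$ there exists $\vartheta\gtrsim(r'/r)^C$ such that*
$$P(z')=\vartheta P(z)+O\big(tr+\log(8r/r')\big).$$

*Proof.* Follow the level curve of $\Theta(\cdot\,;z)$ from $p$ to a point $p_*$ at time $0$. The points $p_*$ and $p'$ have the same time, so Lemma 2.2 applied to $\Theta_x$ gives $\Theta(p_*;z')-\Theta(p';z')=\vartheta P(z)$. It remains to estimate $\Theta(p;z')-\Theta(p_*;z')$. Below, $\mathsf E$ and $\Xi$ are taken at $z$, and one-forms are evaluated on the tangent of the curve, parametrized by time.

On the curve $d\Theta=0$, which means $\operatorname{tr}(\Xi\,\omega_{z,\bar z}\,\Xi)=0$. This matrix is real and symmetric, so
$$\|\Xi\,\omega_{z,\bar z}\,\Xi\|^2=|\det\omega_{z,\bar z}|\lesssim1.$$
Also $\|\omega_{z,z'}-\omega_{z,\bar z}\|\lesssim r$ and $\|\Xi\|^2\le a\lesssim1/r$. Hence $\|\mathsf E^T\omega_{z,z'}\mathsf E\|\lesssim1$.

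Along the curve $d\mathsf E=\mathcal A(z)\mathsf E$. The vectors $\xi_\pm=\mathsf E^{-1}\Psi_\pm(z')$ therefore solve a linear ODE with matrix $\mathsf E^{-1}(\mathcal A(z')-\mathcal A(z))\mathsf E$. By the last bound this matrix is $O(r)$. So $\log|\xi_\pm|$ changes by $O(tr)$.

At either endpoint apply (2.3) with this $\Xi$. For $z'=z$ the two hyperbolic cosines agree. By Schwarz–Pick on $\mathbb D$, it follows that
$$\Theta(\cdot\,;z')=2\log\frac{|\xi_-|}{|\xi_+|}+O(\log(8r/r')).$$
Subtracting the values at the two endpoints proves the lemma. ∎

### 2.3 Reflection coefficients

Let $0<\nu\le\frac14$ and $\Omega=\{\nu/4<\lambda<4,\ |r|<\nu/8\}$. The symbol $\lesssim_\nu$ allows constants of size $C\nu^{-C}$. We use a reference wave number $\kappa$ of one of two kinds:

- $\kappa=\sqrt z$, with $\nu$ arbitrary;
- $\nu=\frac14$, and $\kappa(x,t;z)$ is holomorphic on $\Omega$ and real for real $z$, with $\kappa-\sqrt z$ Schwartz in $x$ and uniformly small in $C^1_x$.

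Put
$$m^0_\pm=\pm i\kappa-\frac{\kappa_x}{2\kappa},\qquad f_\pm=(1,m_\pm^0),\qquad\mathsf d=u-z+\kappa^2-\kappa^{1/2}(\kappa^{-1/2})_{xx}.$$
Then $m_\pm'+m_\pm^2=u-z$, and $m^0_\pm$ solve the same equation with $u-\mathsf d$ in place of $u$. Let $\mathsf d^*=\sup_\Omega|\mathsf d|$ and $\delta=\sup_t\|\mathsf d^*\|_{L^2}$, and assume $\delta\le1$. Define
$$\rho_\pm=\frac{m_\pm-m^0_\pm}{m_\pm-m^0_\mp},\qquad\varrho=|\rho_+|+|\rho_-|\lesssim_\nu1.$$

**Lemma 2.4.** *Let $I=[\nu/2,3]$ and $0<r\le\nu/16$. For $\lambda\in I$ and bounded forms $Z$,*
$$|\mathfrak m|\approx_\nu|1-\rho_+\rho_-|^{-1},\qquad\Big|Z(\psi_+,\psi_-)-\frac i{2\kappa}Z(f_+,f_-)\Big|\lesssim_\nu\varrho|\mathfrak m|\lesssim_\nu\delta r^{-2}.\tag{2.5}$$
*Furthermore,*
$$r\int_{\mathbb R}\int_I\varrho^2\,d\lambda\,dx\lesssim_\nu\delta^2,\qquad\sup_x\int_I\mu\varrho^2\,d\lambda\lesssim_\nu\delta.\tag{2.6}$$

*Proof.* We argue on a slightly larger rectangle inside $\Omega$. Write $m,m^0,\rho$ for the quantities with index $+$; the other sign is symmetric. The Riccati equations give
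$$\rho'=-2i\kappa\rho+2i\kappa\,\mathsf d\,(m-m_-^0)^{-2}.$$
Since $\operatorname{Im}\kappa\gtrsim r$, integration from $+\infty$ yields $\|\rho\|_{L^2}+\|\rho\|_{L^\infty}\lesssim_\nu\delta/r$. The vector $(\psi_\pm,\psi_\pm')$ is parallel to $f_\pm-\rho_\pm f_\mp$, and these two vectors have determinant $-2i\kappa(1-\rho_+\rho_-)$. This proves (2.5).

Next let $\tilde\rho=(m-m^0)/(m-\overline{m^0})$, and set
$$\mathcal E=-\log(1-|\tilde\rho|^2)=\log\frac{|m-\overline{m^0}|^2}{4\operatorname{Im}m\operatorname{Im}m^0}.$$
The Riccati equations give
$$\mathcal E'=r\Big(\frac1{\operatorname{Im}m}+\frac1{\operatorname{Im}m^0}\Big)|\tilde\rho|^2-\frac{\operatorname{Im}(\bar{\mathsf d}\tilde\rho)}{\operatorname{Im}m^0}.$$
We have $|\tilde\rho|\approx_\nu|\rho|$. By Cauchy's estimates, $\bar{\mathsf d}\tilde\rho/\operatorname{Im}m^0=\mathsf d\rho/\kappa+O_\nu(r\mathsf d^*|\rho|)$. Hence
$$\mathcal E(x)+r\int_x^\infty\frac{|\tilde\rho|^2}{\operatorname{Im}m^0}\le\operatorname{Im}\int_x^\infty\frac{\mathsf d\rho}\kappa+O_\nu(\delta^2).$$
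The last integral is holomorphic in $z$ and of size $O_\nu(\delta^2/r)$. Let $\chi\ge0$ be a cutoff equal to $1$ on $I$. By (1.7), the integral of this holomorphic function against $\chi$, at any height $r$, is $O_\nu(\delta^2)$. This gives the first bound in (2.6), and also $\int\chi\varrho^2\,d\lambda\lesssim_\nu\delta^2$.

Finally let $\mu^0=\operatorname{Im}\frac i{2\kappa}(1+m_+^0m_-^0)$. By (2.5) and (1.7), $\int\chi(\mu-\mu^0)\,d\lambda=O_\nu(\delta)$. Moreover $(\mu^0-\mu)_+\lesssim_\nu\varrho$: use (2.5) where $\varrho\le1$, and $\mu>0$ elsewhere. Therefore $\int\chi|\mu-\mu^0|\,d\lambda\lesssim_\nu\delta$, which yields the second bound. ∎

### 2.4 Estimates for the kernels

For $j\ge10$ let $r_j=2^{-j}$ and $z_{jk}=r_j(k+i)$, where $k\in\mathbb Z$ and $|kr_j|\le\frac52$. Fix $r=r_j$ with $n=tr\ge1$. For a weight $\alpha(x;z)\ge0$ at a fixed time, let $\mathcal N(\alpha)$ be the $L^2\to\ell^2$ norm of
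$$f\mapsto\Big(\int_{I_{kl}}r\,\alpha(x;z_{jk})f(x)\,dx\Big)_{k,l},\qquad I_{kl}=\{x:ln\le\Theta(x;z_{jk})<(l+1)n\}.\tag{2.7}$$
By Young's inequality in $l$, the kernel
$$\sum_kr\,\alpha(p;z_{jk})\,\alpha'(p';z_{jk})\big(1+|P(z_{jk})|/n\big)^{-2}\tag{2.8}$$
defines an operator on $L^2$ of norm $\lesssim r^{-1}\mathcal N(\alpha)\mathcal N(\alpha')$. We also set
$$\varrho^*(z)^2=r^{-2}\iint_{B(z)}(r'/r)^2\varrho(z')^2\,d\lambda'dr'.$$

**Lemma 2.5.** *If $r\le\nu/64$, then*

1. $\mathcal N(a)\lesssim n^{1/2}$,
2. $\mathcal N(a\mathbf 1_{\lambda<\nu})^2\lesssim n\nu^{1/2}+\nu^{-C}$,
3. $\mathcal N(a\varrho^*\mathbf 1_{\lambda\ge\nu})\lesssim_\nu\delta^{1/2}n^{1/2}$,
4. $\mathcal N(|\mathfrak m|\varrho^*\mathbf 1_{\lambda\ge\nu})\lesssim_\nu\delta^{1/2}n^{1/4}$.

*Proof.* **Parts 1 and 3.** For any weight $\beta$, Cauchy–Schwarz and (2.4) give
$$\Big(\int_{I_{kl}}ra\beta|f|\Big)^2\lesssim\int_{I_{kl}\cap\{\beta\ne0\}}\Theta_x\cdot\int_{I_{kl}}r\mu\beta^2|f|^2.\tag{2.9}$$
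The first factor is at most $n$. Since $\mu$ is positive and harmonic in the upper half-plane, $\sum_kr\mu(z_{jk})\lesssim\mu(i)\lesssim1$. This proves Part 1. Harnack's inequality $\mu(z)\lesssim(r/r')\mu(z')$ and (2.6) give $\sum_kr\mu\varrho^{*2}\mathbf 1_{\lambda\ge\nu}\lesssim_\nu\delta$. This proves Part 3.

**Part 2.** The Poisson formula gives
$$\sum_{kr<\nu}r\mu(z_{jk})\lesssim\int_{-3}^\nu\mu(\lambda+i\nu)\,d\lambda.$$
For $u=0$ we have $\mu=\frac12\operatorname{Re}(z^{-1/2}+z^{1/2})$, and the integral is $O(\nu^{1/2})$. By the resolvent identity, the potential changes it by a function of $x$ whose $L^2$ norm is $\lesssim_\nu1$. So the sum is $O(\nu^{1/2})$ outside a set $E$ with $|E|\lesssim_\nu1$. Apply (2.9) separately to $E^c$ and to $E$, using $\int_E\Theta_x\lesssim|E|$.

**Part 4.** Let $A(x,k)=r(|\mathfrak m|\varrho^*\mathbf 1_{\lambda\ge\nu})(x;z_{jk})$. We claim that
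$$\sup_x\#\{k:A>w\}\lesssim_\nu w^{-1},\qquad|\{(x,k):A>w\}|\lesssim_\nu\delta^2w^{-2}.\tag{2.10}$$
We use Kolmogorov's weak type inequality for functions with positive imaginary part [7, Ch. III]. It gives, for $r_0\ge r$,
$$\#\{k:|kr-\lambda_0|\lesssim r_0,\ |\mathfrak m(z_{jk})|>\beta\}\lesssim\frac{r_0|\mathfrak m(\lambda_0+ir_0)|}{r\beta}.\tag{2.11}$$
Taking $\lambda_0=0$ and $r_0=1$ proves the first claim.

By (2.6), at every scale $r_{j'}\le\nu/64$ we have
$$\int\sum_{k:\,kr_{j'}\ge3\nu/4}\varrho^*(z_{j'k})^2\,dx\lesssim_\nu\delta^2r_{j'}^{-2}.\tag{2.12}$$
By (2.4) and (2.5) we can choose $C_0\lesssim_\nu1$ such that $|\mathfrak m|\le C_0$ at heights at least $\nu/128$, and such that $|\mathfrak m|\ge C_0$ implies $\varrho^*\gtrsim1$. Where $|\mathfrak m|\le3C_0$, the second claim follows from (2.12) and Chebyshev's inequality.

On the rest of $\{A>w\}$ we have $|\mathfrak m(z_{jk})|>\beta$, for a fixed $\beta\ge3C_0$ with $r\beta\gtrsim_\nu w$. Let $r_{j'}$ be the largest dyadic height with $|\mathfrak m(kr+ir_{j'})|>3C_0$. By Schwarz–Pick, $r_{j'}\gtrsim_\nu w$, and the nearest grid point satisfies $C_0\le|\mathfrak m(z_{j'k'})|\lesssim C_0$. By (2.12), such pairs $(x,k')$ have measure $\lesssim_\nu\delta^2r_{j'}^{-2}$. By (2.11), each accounts for $\lesssim_\nu r_{j'}/w$ values of $k$. Summing over $r_{j'}\gtrsim_\nu w$ proves (2.10).

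Now let $1<\mathsf p\le2$ and $E\subset\mathbb R$. By (2.10),
$$|\{(x,k):x\in E,\ A>w\}|\lesssim_\nu|E|^{2-\mathsf p}\delta^{2\mathsf p-2}w^{-\mathsf p}.$$
Consequently
$$\#\Big\{(k,l):\int_{E\cap I_{kl}}A>\beta\Big\}\le\frac2\beta\sum_k\int_EA\,\mathbf 1_{A>\beta/(2|E|)}\lesssim_\nu\delta^{2\mathsf p-2}|E|\,\beta^{-\mathsf p}.$$
Thus (2.7) has restricted weak type $(\mathsf p,\mathsf p)$. Marcinkiewicz interpolation [16, Ch. V] between $\mathsf p=\frac43$ and $\mathsf p=2$ bounds its $L^{3/2}\to\ell^{3/2}$ norm by $O_\nu(\delta^{2/3})$. Since $A\lesssim_\nu\Theta_x$, its $L^\infty\to\ell^\infty$ norm is $O_\nu(n)$. The Riesz–Thorin theorem gives Part 4. ∎

**Proposition 2.6.** *Let $\chi$ be supported in $[-2,2]$, and let $Z,Z'$ be forms bounded by $1$. Then*
$$\|\mathcal K_\chi[Z,Z']\|_{L^2\to L^2}\lesssim t,\qquad|\langle\Gamma_0,\chi\rangle|\lesssim1.$$
*If $\chi$ is supported in $[\frac12,2]$ and $\nu=\frac14$, then $|\langle\Gamma_0,\chi\rangle|\lesssim\delta$. If moreover $Z'(f_\pm,f_\pm)=0$, then $\|\mathcal K_\chi[Z,Z']\|_{L^2\to L^2}\lesssim\delta^{1/2}t$.*

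*Proof.* For real $z$ we have $f_-=\overline{f_+}$, so $Z(f_+,f_-)$ is real. By (2.5), in the range of Lemma 2.4 we can subtract from $\Gamma_0$ a holomorphic function that is real on $\mathbb R$ and be left with
$$O_\nu\big((\varrho(p)+\varrho(p'))\,|\mathfrak m(p)||\mathfrak m(p')|\big).\tag{2.13}$$
The bounds on $\langle\Gamma_0,\chi\rangle$ now follow from (1.7).

**Decomposition.** Choose $j_*$ with $1\le tr_{j_*}<2$. Let $(\chi_{jk})_k$ be a smooth partition of unity on $[-2,2]$ at scale $r_j$, with $\chi_{jk}$ supported in $|\lambda-kr_j|\le r_j$. Put
$$\sigma_{jk}=\operatorname{sign}P(z_{jk})\in\{\pm1\},\qquad\sigma_j=\sum_k\sigma_{jk}\chi_{jk},\qquad\sigma_9=\sigma.$$
By (2.2), $\pm\langle\Gamma_\pm-\Gamma_0,\cdot\rangle$ does not depend on the sign. Therefore
$$\sigma\langle\Gamma_\sigma,\chi\rangle=\sum_k\sigma_{j_*k}\langle\Gamma_{\sigma_{j_*k}},\chi\chi_{j_*k}\rangle+\sum_{j=10}^{j_*}\sum_k\big\langle\Gamma_0,\chi\chi_{jk}(\sigma_{j-1}-\sigma_{jk})\big\rangle.$$

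**The first sum.** By the definition of $e_\pm$, we have $|\Gamma_\pm|\lesssim a(p)a(p')e^{\mp P/2}$. Let $z=z_{j_*k}$ and $z'\in B(z)$. Lemmas 2.2 and 2.3 give
$$|\Gamma_{\sigma_{j_*k}}(z')|\lesssim(r/r')^C\,a(p;z)\,a(p';z)\,(1+|P(z)|)^{-2}.$$
By (1.7), the sum is dominated by (2.8) with $\alpha=\alpha'=a$ and $n\approx1$. Its operator norm is $O(t)$ by Lemma 2.5(1). If $Z'(f_\pm,f_\pm)=0$, then $\Gamma_\pm$ gains a factor $\varrho(p')$. We may then take $\alpha'=a\varrho^*$, and Lemma 2.5(3) gives $O(\delta^{1/2}t)$.

**The second sum.** The term $(j,k)$ vanishes unless $|P(z_{jk})|\lesssim n=tr_j$. For $j>10$ this follows from Lemma 2.3, since the relevant points $z_{j-1,k'}$ lie in $B(z_{jk})$. For $j=10$ it follows from $|\Theta_t|\lesssim1$.

For $kr_j<\nu$ we use $|\Gamma_0|\lesssim a(p)a(p')$, and for $kr_j\ge\nu$ we use (2.13). By (1.7), (2.8) and Lemma 2.5, the two parts of the $j$-th term have operator norms at most
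$$Ct\big(\nu^{1/2}+\nu^{-C}n^{-1}\big)\qquad\text{and}\qquad Ct\,\nu^{-C}\delta^{1/2}n^{-1/4}.$$
If $\chi$ is supported in $[\frac12,2]$ and $\nu=\frac14$, the first part is absent, and the sum over $j$ is $O(\delta^{1/2}t)$. In general take $\kappa=\sqrt z$ and $\nu=\max\{64r_j,\frac14n^{-\theta}\}$, with $\theta>0$ small. The $j$-th term then has norm $\lesssim t(r_j^{1/2}+(tr_j)^{-\theta/2})$, and the sum is $O(t)$. ∎

### 2.5 Proof of Theorem 1.3

Since $h$ is arbitrary, it suffices to estimate $F(t)-F(0)$. The spectrum lies in $(-1,\infty)$. So Lemma 2.1 expresses this difference through the cutoff $\chi_0$ and the cutoffs $\chi(\cdot/\Lambda)$, $\Lambda=2,4,\dots$, for a fixed $\chi$ supported in $[\frac12,2]$.

Write $v=v(0)$. Define the form $\nabla Z$ by $\partial_x(Z(\psi,\tilde\psi))=(\nabla Z)(\psi,\tilde\psi)$ on solutions. By (2.2),
$$\partial_x\mathcal K_\chi[Z,Z_0]v=\mathcal K_\chi[\nabla Z,Z_0]v+2\langle\Gamma_0,\chi\rangle|_{y=x}\,v.\tag{2.14}$$
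Derivatives of $\Gamma_0|_{y=x}$ are sums of terms of the same type. Thus Proposition 2.6 bounds the contribution of $\chi_0$ in $H^h$ by $Ct\|v\|_{H^h}$.

For the block $\Lambda$, rescale with $\omega=\Lambda^{-1/2}$ so that the cutoff becomes $\chi$. This costs a factor $\Lambda^{C(M,h)}$. In the new variables every derivative of $u$ or $v$ carries a factor $\Lambda^{-1/2}$. Fix a large $\ell$ and define the WKB iterates
$$\kappa_0=\sqrt z,\qquad\kappa_{j+1}^2=z-u+\kappa_j^{1/2}(\kappa_j^{-1/2})_{xx}.$$
By induction, every term of $\kappa_{j+1}-\kappa_j$ contains at least $2j$ derivatives. For $\kappa=\kappa_\ell$ we have $\mathsf d=\kappa_\ell^2-\kappa_{\ell+1}^2$, and hence $\delta\lesssim\Lambda^{-\ell}$.

Write $(\psi,\psi_x)=\kappa^{-1/2}(\alpha_+f_++\alpha_-f_-)$. Then
$$Z_0=\kappa^{-1}(\alpha_++\alpha_-)^2,\qquad\alpha_\pm'=\pm i\kappa\alpha_\pm\pm\frac{\mathsf d}{2i\kappa}(\alpha_++\alpha_-).$$
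Define the forms $Z_1=2\kappa^{-1}\alpha_+\alpha_-$ and $Z_2=\beta_+\alpha_+^2+\beta_-\alpha_-^2$, where
$$\beta_\pm=\sum_{j<2\ell}\Big(\mp\frac1{2i\kappa}\partial_x\Big)^j\frac{\pm v}{2i\kappa^2}.$$
Then $(\partial_x\pm2i\kappa)\beta_\pm=v/\kappa$, up to a term with $2\ell$ derivatives. Consequently
$$vZ_0=vZ_1+\nabla Z_2+\sum_{j\le2\ell}(\Lambda^{j/2}\partial_x^jv)\,\widetilde Z_j,\qquad|\widetilde Z_j|\lesssim\Lambda^{-\ell}.$$
Insert this in the second slot of $\mathcal K_\chi$ and apply Proposition 2.6:

- The first term gains $\delta^{1/2}$, because $Z_1(f_\pm,f_\pm)=0$.
- By (2.2), the second integrates to $2\langle\Gamma_0,\chi\rangle|_{y=x}$ with $Z'=Z_2$. It gains $\delta$, as do the boundary terms in (2.14).
- The third gains $\Lambda^{-\ell}$.

In the original variables the block therefore contributes at most $C\Lambda^{C(M,h)-\ell/2}\,t\,\|v\|_{H^{2\ell+h}}$. This is summable for large $\ell$, which fixes $s$. ∎

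## 3 Approximation of solutions to the $\varepsilon\widetilde{\mathsf{GP}}$ hierarchy

### 3.1 Stability of the KdV hierarchy

**Proposition 3.1.** *For $M,h\in\mathbb N$ there exists $s$ such that the following holds for $\mathbf S\in\mathbb R^{M+1}$. Let $u_0$ and the values of $U\in C^1([0,1];H^{s+2M+1})$ lie in a fixed ball of $H^{s+2M+1}$. Then*
$$\|U(1)-\Phi_{\mathbf S}u_0\|_{H^h}\lesssim\langle\mathbf S\rangle\Big(\|U(0)-u_0\|_{H^s}+\sup_\tau\Big\|U_\tau-\sum S_mK_m(U)\Big\|_{H^s}\Big).\tag{3.1}$$
*If $S_0=0$ and $Y=\mathrm{id}+\phi$ with $\|\phi'\|_{H^s}\le\frac12$, then*
$$\|\Phi_{\mathbf S}(u_0\circ Y^{-1})-(\Phi_{\mathbf S}u_0)\circ Y^{-1}\|_{H^h}\lesssim\langle\mathbf S\rangle\|\phi'\|_{H^s}.\tag{3.2}$$

Note that $\phi$ itself need not be bounded.

*Proof.* By density and Proposition 1.1 we may take $u_0$, $U$ and $\phi'$ to be Schwartz. Difference quotients of the flow are then bounded in the Schwartz space. Their limit points solve the linearized equation, so they are unique by Theorem 1.3. Thus $D\Phi_{\mathbf S}$ exists. Since $K_0$ generates translations, $\|D\Phi_{\mathbf S}\|_{H^s\to H^h}\lesssim\langle\mathbf S\rangle$.

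To prove (3.1), integrate this bound along the segment from $u_0$ to $U(0)$, and then use
$$\frac d{d\tau}\Phi_{(1-\tau)\mathbf S}U(\tau)=D\Phi_{(1-\tau)\mathbf S}\Big(U_\tau-\sum S_mK_m(U)\Big).$$

For (3.2), let $u(\tau)=\Phi_{\tau\mathbf S}u_0$. Let $v$ be the linearized solution with $v(0)=\phi'$, and put $F=\phi(-\infty)+\int_{-\infty}^xv$. Then $F$ solves the adjoint linearized equation. The flows preserve the Poisson operator $\mathcal D_u$ [12], so $\mathcal D_uF$ solves the linearized equation. At $\tau=1$ this gives
$$D\Phi_{\mathbf S}(\phi u_0')-\phi u'=(F-\phi)u'+2uv-\tfrac12v''-D\Phi_{\mathbf S}\big(2u_0\phi'-\tfrac12\phi'''\big).$$
By Theorem 1.3 the right-hand side is $O(\langle\mathbf S\rangle\|\phi'\|_{H^s})$ in $H^h$.

Now put $Y_\theta=\mathrm{id}+\theta\phi$. The $\theta$-derivative of $\Phi_{\mathbf S}(u_0\circ Y_\theta^{-1})\circ Y_\theta$ is minus this commutator, formed with $u_0\circ Y_\theta^{-1}$ and $\phi\circ Y_\theta^{-1}$ and composed with $Y_\theta$. Integrating over $\theta\in[0,1]$ gives (3.2). ∎

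### 3.2 A normal form

Let $W$ be as in Theorem 1.4. Fix a sign and a time $\mathbf T$. We may assume $T_0=T_1=0$. Write $T=[\mathbf T]$ and $\mathbf S=\mathbf S^\pm$, and for $\tau\in[0,1]$ set
$$u=\pm W_\pm(\tau\mathbf T),\qquad w=\mp W_\mp(\tau\mathbf T).$$
By Section 1.2 there is a function $\phi$ such that $\phi_X=w-u$ and $\phi_\tau$ is a local expression, linear in $\mathbf T$ and vanishing at $W=0$. Up to normalization it is the phase of $q$. We use the coordinate
$$Y=X+S_0\tau+\tfrac{\varepsilon^2}4\phi,\qquad\gamma=Y_X=1+\tfrac{\varepsilon^2}4(w-u).$$
From now on local expressions may also contain $\gamma^{-1}$ and $z$.

In this subsection $\|\cdot\|$ is a Sobolev norm in $Y$. Its order may drop by an amount depending on $N$ at each of finitely many steps. For polynomials in $z$, norms are taken coefficientwise. Put
$$\|f\|_\flat=\|f\|+\sup_{\text{intervals }I}\Big|\int_If\Big|,\qquad\|\xi\|_\sharp=\|\xi\|_{L^\infty}+\|\xi'\|,\qquad\mathcal L_\xi f=\xi f'+2\xi'f.$$
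Since $\mathcal L_\xi f=(\xi f)'+\xi'f$, we have
$$\|\mathcal L_\xi f\|_\flat\lesssim\|\xi\|_\sharp\|f\|,\qquad\|\mathcal D_U\xi\|_\flat\lesssim(1+\|U\|)\|\xi\|_\sharp.\tag{3.3}$$
A local expression with a derivative in each monomial is a total derivative plus integrable terms. Its $\flat$-norm is therefore $O(1)$.

**Lemma 3.2.** *Let $\|U\|\lesssim1$. Let $\mathfrak b$ be a polynomial in $z$ of bounded degree, with $\mathfrak b\to\sum c_m(4z)^m$ as $Y\to-\infty$. If $\|U_\tau-\mathcal D_{U-z}\mathfrak b\|_\flat\le\eta$, then*
$$\Big\|\mathfrak b-\sum c_mb_m(U)\Big\|_\sharp+\Big\|U_\tau-\sum c_mK_m(U)\Big\|\lesssim\eta.$$

*Proof.* Write $\mathfrak b-\sum c_mb_m(U)=\sum\beta_jz^j$, so that $\beta_j(-\infty)=0$. For $j\ge1$, the coefficient of $z^j$ in the hypothesis gives $\|2\beta_{j-1}'-\mathcal D_U\beta_j\|_\flat\le\eta$. Downward induction and (3.3) give $\|\beta_j\|_\sharp\lesssim\eta$. The coefficient of $z^0$ gives the remaining bound. ∎

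**Proposition 3.3.** *Assume $\varepsilon^4T+\varepsilon^2\langle\mathbf S\rangle\le1$. There exist $\mathbf c\in\mathbb R^{M+2}$ with $c_0=0$ and a $C^1$ curve $U(\tau)$ such that, with $S_{M+1}=0$,*
$$\sum_{m\ge1}|c_m-S_m|\lesssim\varepsilon^4T,\qquad\|U-u\circ Y^{-1}\|+\Big\|U_\tau-\sum c_mK_m(U)\Big\|\lesssim\varepsilon^2.$$

*Proof.* **The Lax pair.** The $n$-th NLS flow is the compatibility condition of $\Psi_x=\mathsf A\Psi$ and $\Psi_{t_n}=\mathsf B_n\Psi$, where
$$\mathsf A=\begin{pmatrix}-i\zeta&q\\\bar q&i\zeta\end{pmatrix}$$
and $\mathsf B_n$ is the polynomial part of $\frac12(2\zeta)^n\mathsf G$; see [6]. Here $\mathsf G=\operatorname{diag}(-i,i)+O(\zeta^{-1})$ is the formal solution of $\mathsf G_x=\mathsf A\mathsf G-\mathsf G\mathsf A$ with trace $0$ and determinant $1$.

For constant $q$ with $|q|=1$ we have $\mathsf G=(\zeta^2-1)^{-1/2}\mathsf A$. Expand in powers of $\zeta^2-1$ and compare with (1.1). For the renormalized flows $2m+1$ and $2m+2$, the upper right entry divided by $q$ is then $(4\zeta^2-4)^m$ and $2\zeta(4\zeta^2-4)^m$, respectively.

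The gauge transformation of [17, §2.1] removes the phase of $q$. It turns the spatial equation into the eigenvalue problem, with eigenvalue $\zeta$, for
$$\begin{pmatrix}1-\varepsilon^2W_-&i\sqrt2\varepsilon\partial_X\\i\sqrt2\varepsilon\partial_X&-1-\varepsilon^2W_+\end{pmatrix}.$$
Put
$$\zeta=\mp(1+\varepsilon^2E),\qquad z=\frac{\zeta^2-1}{2\varepsilon^2}=E+\tfrac{\varepsilon^2}2E^2,\qquad\alpha=1+\tfrac{\varepsilon^2}2(E+w).$$
Let $f$ be the second component for the upper sign, and the first component for the lower sign. Eliminating the other component gives the compatible system
$$(f_X/\alpha)_X=(u-E)f,\qquad f_\tau=\mathfrak b_0f_X+\mathfrak a_0f.\tag{3.4}$$
The coefficients are real for real $E$, by the defocusing symmetry. Up to a power of $\varepsilon$, $\alpha\mathfrak b_0$ is a polynomial in $E$ with local coefficients. At $W=0$ the two gauged Lax matrices commute, so they are proportional, and the computation above gives
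$$\mathfrak b_0|_{W=0}=\sum_{m\ge0}(T_{2m+1}+\zeta T_{2m+2})(4z)^m,\qquad\zeta=\mp\sqrt{1+2\varepsilon^2z}.\tag{3.5}$$

**First order.** From now on derivatives refer to the coordinates $(\tau,Y)$. Let $\mathsf s=(\gamma/\alpha)^{1/2}$. Then $\psi=\mathsf sf$ solves $\psi_{YY}=V\psi$, and the compatibility of (3.4) becomes
$$V_\tau=\mathcal D_V(\gamma\mathfrak b_0-Y_\tau),\qquad V=\frac{\alpha(u-E)}{\gamma^2}+\frac{\mathsf s_{YY}}{\mathsf s}.\tag{3.6}$$
Here $Y_\tau$ is taken at fixed $X$. Expand formally in $\varepsilon$ at fixed $z$, using
$$\alpha(u-E)=u-z+\tfrac{\varepsilon^2}2\big(uw-E(w-u)\big).$$
This gives $V=V_1+O(\varepsilon^6)$, where
$$V_0=\tilde u-z,\qquad\tilde u=u+\tfrac{\varepsilon^2}2u^2-\tfrac{\varepsilon^2}8(u+w)_{XX},$$
$$V_1=V_0+\varepsilon^4\big(\tfrac14z^2\phi_Y+zp_1+p_0\big),\qquad p_1=\tfrac1{16}(w-u)^2+\tfrac18w_{YY}.$$
The local expression $p_0$ is independent of $z$ and vanishes at $W=0$.

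The expansion of $\gamma\mathfrak b_0-Y_\tau$ has no negative powers of $\varepsilon$. Indeed, the lowest such coefficient would be a polynomial in $z$ annihilated by $\mathcal D_{u-z}$, and it would vanish at $W=0$ by (3.5). Its leading coefficient in $z$ would be constant, hence zero.

Let $\mathfrak b$ be this expansion with the terms of order $\varepsilon^6$ and higher omitted. Define $\mathbf c$ by $\mathfrak b|_{W=0}=\sum c_m(4z)^m$. By (3.5), $\mathbf c$ has the stated properties.

The errors $\mathcal R_j=\partial_\tau V_j-\mathcal D_{V_j}\mathfrak b$ are local, linear in $\mathbf T$, and have a derivative in each monomial. By (3.6) they are divisible by $\varepsilon^4$ and $\varepsilon^6$, respectively. Hence
$$\|\mathcal R_0\|_\flat\lesssim\varepsilon^4T\le1,\qquad\|\mathcal R_1\|_\flat\lesssim\varepsilon^6T\le\varepsilon^2.$$
Lemma 3.2 applied to $\mathcal R_0$ yields
$$\|\tilde u_\tau\|+\|\mathfrak b\|_\sharp\lesssim\langle\mathbf S\rangle.\tag{3.7}$$

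**Second order.** We now remove the $z$-dependent terms of $V_1-V_0$. Since $\phi$ may be unbounded, we subtract from it its mollification $\bar\phi$ in $Y$ at scale $\varepsilon^{-4}$. Define $\xi=z\xi_1+\xi_0$ by
$$\xi_1=\tfrac18(\phi-\bar\phi),\qquad2\xi_0=\tilde u\xi_1-\tfrac12\xi_1''+\tfrac18w_Y+\int_{-\infty}^Y\Big(\tfrac1{16}(w-u)^2+\tilde u\xi_1'\Big).$$
Then $2\xi_0'=p_1+\mathcal D_{\tilde u}\xi_1$, so that
$$\widehat V:=V_1+\varepsilon^4\mathcal D_{V_0}\xi=U-z+\tfrac{\varepsilon^4}4z^2\bar\phi_Y,\qquad U:=\tilde u+\varepsilon^4(p_0+\mathcal D_{\tilde u}\xi_0).$$
We have $\|\phi_Y\|\lesssim1$, $\|\phi_\tau\|\lesssim T$ and $\|\phi-\bar\phi\|_{L^\infty}\lesssim\varepsilon^{-2}$. Together with (3.7) this gives
$$\|\xi\|_\sharp\lesssim\varepsilon^{-2},\qquad\|\xi_\tau\|_\sharp\lesssim T+\varepsilon^{-2}\langle\mathbf S\rangle.$$
In particular $\|U-\tilde u\|+\|\widehat V-V_0\|\lesssim\varepsilon^2$. The function $\beta=\varepsilon^4(\xi_\tau+\xi\mathfrak b'-\mathfrak b\xi')$ vanishes at $-\infty$ and satisfies $\|\beta\|_\sharp\lesssim1$.

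Direct differentiation shows that $\mathcal L_\xi\mathcal D_V\mathfrak b-\mathcal L_{\mathfrak b}\mathcal D_V\xi=\mathcal D_V(\xi\mathfrak b'-\mathfrak b\xi')$ for any $V$. It follows that
$$U_\tau-\mathcal D_{U-z}(\mathfrak b+\beta)=\mathcal R_1+\varepsilon^4\mathcal L_\xi\mathcal R_0-\mathcal L_\beta(\widehat V-V_0)-\tfrac{\varepsilon^4}4z^2\big(\bar\phi_{Y\tau}-\mathcal L_{\mathfrak b+\beta}\bar\phi_Y\big).$$
Mollification gives $\|\bar\phi_{Y\tau}\|_\flat\lesssim\varepsilon^2T$. By (3.3) and the bounds above, every term on the right has $\flat$-norm $O(\varepsilon^2)$. A second application of Lemma 3.2 completes the proof. ∎

### 3.3 Proof of Theorem 1.4

We keep the notation of Section 3.2. All $O$-terms are measured in $H^h$. By Proposition 1.1,
$$\Phi_{\mathbf S}f-\Phi_{\widetilde{\mathbf S}}f=O(|\mathbf S-\widetilde{\mathbf S}|)\tag{3.8}$$
for $f$ in a ball of a sufficiently high Sobolev space.

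**Reduction to a phase shift.** If $\varepsilon^4T+\varepsilon^2\langle\mathbf S\rangle>1$, then (1.5) and (1.6) follow from the uniform bounds on $W$ and $U_\pm$. Otherwise let $\mathbf S'=(0,S_1,\dots,S_M)$ and $Y_j=Y(j,\cdot)$ for $j=0,1$. Proposition 3.3, combined with (3.1), (3.8) and (3.2), gives
$$u(1)=(\Phi_{\mathbf S'}u(0))\circ Y_0^{-1}\circ Y_1+O(\varepsilon^2\langle\mathbf S\rangle+\varepsilon^4T).$$
Write $Y_0^{-1}(Y_1(X))=X+S_0+\Delta(X)$. Then $\|\Delta'\|_{H^{h+1}}\lesssim\varepsilon^2$ and $\|\Delta\|_{L^\infty}\lesssim\varepsilon^2\Pi$, where
$$\Pi=\sup_X|\phi(1,X)-\phi(0,X+S_0)|.$$
Consequently
$$u(1)=\Phi_{\mathbf S}u(0)+O\big(\varepsilon^2(\langle\mathbf S\rangle+\varepsilon^2T+\Pi)\big).\tag{3.9}$$

**Proof of (1.5).** Since $|S_0|\le T$, some interval of length $T$ contains both $X$ and $X+S_0$. On it $\phi(\tau,\cdot)$ differs from its mean by $O(T^{1/2})$. The $\tau$-derivative of the mean is at most $T^{-1/2}\|\phi_\tau\|_{L^2}\lesssim T^{1/2}$. Thus $\Pi\lesssim T^{1/2}$. Since also $\varepsilon^2T\le T^{1/2}$, (3.9) gives (1.5).

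**Proof of (1.4).** For $T\ge1$, combine (1.5) with (3.8), using $\langle\mathbf S\rangle\lesssim T$ and $|\mathbf S-\mathbf b^\pm\mathbf T|\le\varepsilon^2T$. For $T\le1$, apply (3.1) directly to the curve $u(\tau)$ with times $\mathbf b^\pm\mathbf T$. By (1.3) its residual is $O(\varepsilon^2T)$.

**Proof of (1.6).** By (3.9) it suffices to show $\Pi\lesssim1+\varepsilon^2T$. Let $f\ne0$ be a real solution of (3.4) with $E=0$. In the variable $\int_0^X\alpha$, the first equation of (3.4) is a zero energy Schrödinger equation with potential $u/\alpha$. Bargmann's bound on each half-line shows that $f(0,\cdot)$ has at most $2+C\int|X||u(0)|\lesssim1$ zeros. The second equation transports zeros along a bounded Lipschitz vector field, so their number does not depend on $\tau$.

On an interval $I$ without zeros, Sturm's theorem gives $\int(\chi'^2/\alpha+u\chi^2)\ge0$ for all $\chi\in H_0^1(I)$. Taking $\chi=\min\{1,\operatorname{dist}(\cdot,I^c)\}$ yields $\int_Iu\ge-C$. Since the number of zeros is bounded, this holds for every interval, with a larger $C$.

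On the other hand, (1.3) gives
$$\limsup_{L\to\infty}\int_{-L}^Lu(\tau)\le C(1+\varepsilon^2T).$$
Subtracting the two complementary intervals, we obtain $|\int_Iu(\tau)|\lesssim1+\varepsilon^2T$ for all $I$. The same argument with the opposite sign applies to $w$. Hence the oscillation of $\phi(\tau,\cdot)$ is $O(1+\varepsilon^2T)$. Finally $\phi(1,X)-\phi(0,X)\to0$ as $X\to-\infty$. Therefore $\Pi\lesssim1+\varepsilon^2T$. ∎
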